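\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\div}{\operatorname{div}}

\title[The mean-field limit for a gyroscopic spray]{A short proof of the
mean-field limit for a monokinetic spray with gyroscopic effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'enard proved that a planar ideal fluid carrying $N$ massive point vortices
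converges, in the monokinetic regime, to the spray model of Moussa and Sueur.
We give a short proof of his theorem, with an error of order $(\ln N)/N$.
No commutator or coercivity inequality is assumed. We obtain both from one
mollification of the logarithm and the Cauchy--Schwarz inequality, and we apply
them to the fluid and the particles together.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of a theorem of M\'enard
\cite[Theorem 1.9]{Menard} on the mean-field limit of solid particles immersed
in a planar incompressible fluid. Write $u^\bot=(-u_2,u_1)$ and
\[
g(x):=-\frac{1}{2\pi}\ln|x|,\qquad\text{so that }-\Delta g=\delta_0 .
\]
The vorticity $\omega_N$ of the fluid, and the positions $q_i$ and velocities
$p_i$ of the particles, obey
\begin{equation}\label{micro}
\left\{
\begin{aligned}
&\partial_t\omega_N+\div(\omega_NV_N)=0,\\
&\dot q_i=p_i,\qquad
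\dot p_i=p_i^\bot-\nabla g*\omega_N(q_i)-\frac1N\sum_{j\ne i}\nabla g(q_i-q_j),\\
&V_N=-\nabla^\bot g*(\omega_N+\rho_N),\qquad
\rho_N=\frac1N\sum_{i=1}^N\delta_{q_i}.
\end{aligned}\right.
\end{equation}
When the $p_i$ are close to the values of a single velocity field, the expected
limit is
\begin{equation}\label{macro}
\left\{
\begin{aligned}
&\partial_t\omega+\div(\omega V)=0,\qquad \partial_t\rho+\div(\rho v)=0,\\
&\partial_tv+(v\cdot\nabla)v=(v-V)^\bot,\\
&V=-\nabla^\bot g*(\omega+\rho).
\end{aligned}\right.
\end{equation}

For one particle, Glass, Lacave and Sueur \cite{GLS} obtained \eqref{micro} by
shrinking a rigid body to a point. Lacave and Miot \cite{LM} studied its Cauchy
problem for all $N$. Moussa and Sueur \cite{MS} introduced the kinetic version
of \eqref{macro} and justified it for a regularized interaction.

M\'enard \cite{Menard} treated the true kernel by the modulated energy method of
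Duerinckx \cite{Duerinckx} and Serfaty \cite{Serfaty}, in the second order form
given in the appendix of \cite{Serfaty}. He separates $\rho_N-\rho$ from
$\omega_N-\omega$. The particle term is bounded by quoting Serfaty's commutator
estimate \cite[Proposition 1.1]{Serfaty}. Four mixed terms are bounded by quoting
her coercivity estimate, combined with the Calder\'on--Zygmund, Morrey and
Hardy--Littlewood--Sobolev inequalities.

The deepest of these inputs is the commutator estimate. For smooth charges it is
an integration by parts against the stress-energy tensor, and the difficulty is
to pass to point charges. Lebl\'e and Serfaty \cite{LS}, Serfaty \cite{Serfaty},
Nguyen, Rosenzweig and Serfaty \cite{NRS}, and Rosenzweig and Serfaty \cite{RS}
do this by smearing each charge, in general with radii adapted to the
configuration, and estimating the resulting errors. Lee and Rose \cite{LR}
recently carried this scheme over to other kernels. Hess-Childs, Rosenzweig and
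Serfaty \cite{HRS} truncate the kernel instead, as Bresch, Jabin and Wang
\cite{BJW} had done in another way. The proof in \cite{HRS} uses Bessel potentials
and Kato--Ponce estimates, and needs more than the Lipschitz regularity of $v$
available here. See \cite{Rosenzweig} for a survey.

Our simplification comes from two observations.

First, the passage to point charges takes a few lines if one truncates $g$ as
$g*\chi_r*\chi_r$, with $\chi_r$ a mollifier. The errors are the short range part
of the kernel and the commutator of $\chi_r*$ with multiplication by $v$. Both are
bounded by the mass of the pairs of points at distance at most $2r$, and the
energy controls this mass.

Second, this argument does not require the background density to have a sign.
We may therefore apply it to the whole difference
$\rho_N+\omega_N-\rho-\omega$. The energy of $\rho_N-\rho$ alone never appears,
and the mixed terms become a single integral.

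The ingredients themselves are classical. The functional and the cancellations
in its derivative come from \cite{Menard} and the appendix of \cite{Serfaty}.
Bounding a Coulomb energy from below by Newton's theorem is Onsager's idea
\cite{Onsager}. Its refinement to a bound on close pairs appears in
\cite{Serfaty,NRS}, and in the form nearest to ours in \cite{HRS}. The
stress-energy tensor is used as in \cite{Duerinckx,LS,Serfaty}, and commuting a
mollifier with a Lipschitz coefficient goes back to Friedrichs
\cite{Friedrichs}.

\subsection{Main results}

We work with the same solutions as \cite{Menard}. An equation
$\partial_tb+\div(bU)=0$ holds \emph{weakly} if
\[
\int b(t)\varphi(t)-\int b(0)\varphi(0)
=\int_0^t\!\!\int b\,(\partial_s\varphi+U\cdot\nabla\varphi)
\]
for all $t\in[0,T]$ and $\varphi\in W^{1,\infty}([0,T],C^1_c(\R^2))$. We put
$\norm{b}_{L^1\cap L^\infty}=\norm{b}_{L^1}+\norm{b}_{L^\infty}$.

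\begin{definition}\label{defmacro}
A weak solution of \eqref{macro} consists of compactly supported
$\omega,\rho\in C([0,T],L^1\cap L^\infty)$ of integral one, which solve their
equations weakly, and of $v\in W^{1,\infty}([0,T]\times\R^2,\R^2)$, which solves
its equation almost everywhere.
\end{definition}

\begin{definition}\label{defmicro}
A weak solution of \eqref{micro} consists of a compactly supported
$\omega_N\in L^\infty([0,T],L^1\cap L^\infty)$ of integral one, weak-$*$
continuous in time, which solves its equation weakly, and of
$q_1,\dots,q_N\in C^2([0,T],\R^2)$, which solve theirs classically. In particular
the $q_i(t)$ are pairwise distinct at each time.
\end{definition}

\begin{remark}
Such solutions of \eqref{micro} exist for every $T$, given a bounded compactly
supported initial vorticity and distinct initial positions
\cite[Theorem 1.2]{LM}. For every weak solution, the support of $\omega_N(t)$
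stays in a ball independent of $t\in[0,T]$, and
\begin{equation}\label{Lp}
\norm{\omega_N(t)}_{L^p}=\norm{\omega_N(0)}_{L^p},\qquad 1\le p\le\infty,
\end{equation}
by \cite[Theorem 1.4 and Corollary A.2]{LM}. These facts about the Cauchy problem
at fixed $N$ are the only results that we quote.
\end{remark}

We set $\nabla g(0):=0$. If a measure $\mu$ is the sum of finitely many atoms and
of a bounded compactly supported density, then $\nabla g*\mu$ is defined at every
point, and the energy
\[
E(\mu):=\iint_{x\ne y}g(x-y)\dd\mu(x)\dd\mu(y)
\]
is finite. All that we need to know about $E$ is in the next statement.

\begin{proposition}\label{static}
There are absolute constants $c_0,c_1,c_2>0$ with the following property. Let
$q_1,\dots,q_N$ be distinct, and let $m$ be a compactly supported function with
$\int m=-1$ and $\norm{m}_{L^1\cap L^\infty}\le M$. For $r>0$ put
\[
\mu:=\rho_N+m,\qquad F:=\nabla g*\mu,\qquad
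D_r:=E(\mu)+\frac{\ln(1/r)}{2\pi N}+\frac{c_1}{N}+16M^2r^2 .
\]
Then $D_r\ge c_0/N$. Moreover, for every bounded compactly supported vector field
$\phi$ and every Lipschitz vector field $v$,
\begin{align}
\Big|\int\phi\cdot F\dd x\Big|
&\le\norm{\phi}_{L^2}D_r^{1/2}+2Mr\norm{\phi}_{L^\infty},\label{linear}\\
\Big|\int v\cdot F\dd\mu\Big|
&\le c_2\norm{\nabla v}_{L^\infty}D_r.\label{quadratic}
\end{align}
\end{proposition}

After symmetrization in $x$ and $y$, \eqref{quadratic} is the commutator
estimate. For $r=N^{-1/2}$ it has the sharp dependence on $N$ known from
\cite{LS,RS}.

Fix $B\ge0$ and $0<\gamma<1$. The modulated energy of \cite{Menard} is
\begin{equation}\label{defH}
\begin{aligned}
\mathcal H_N(t):={}&\frac1N\sum_{i=1}^N|p_i-v(t,q_i)|^2
+E(\rho_N+\omega_N-\rho-\omega)\\
&+E(\omega_N-\omega)+\norm{\omega_N-\omega}_{L^2}^2+BN^{-\gamma}.
\end{aligned}
\end{equation}
In \cite{Menard}, $B$ is chosen so that $\mathcal H_N\ge0$.

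\begin{theorem}\label{main}
Consider weak solutions of \eqref{macro} and \eqref{micro} on $[0,T]$, with
$\nabla\omega$ bounded and $\nabla v$ continuous on $[0,T]\times\R^2$. Let
\[
M\ge\norm{\omega_N(0)}_{L^1\cap L^\infty}
+\sup_{t\le T}\big(\norm{\omega(t)}_{L^1\cap L^\infty}
+\norm{\rho(t)}_{L^1\cap L^\infty}\big)
+\norm{\nabla\omega}_{L^\infty}+\norm{v}_{L^\infty}+\norm{\nabla v}_{L^\infty},
\]
and
\[
\varepsilon_N:=\frac{\ln N}{2\pi N}+\frac{c_1}{N}+\frac{16M^2}{N^2}.
\]
There is a constant $C$, depending only on $M$, such that
\begin{equation}\label{strong}
0\le\mathcal H_N(t)+\varepsilon_N\le e^{Ct}\big(\mathcal H_N(0)+\varepsilon_N\big),
\qquad 0\le t\le T.
\end{equation}
In particular $\mathcal H_N\ge0$ if $B$ is large enough in terms of $\gamma$ and
$M$. For any $B$ that makes $\mathcal H_N$ nonnegative and any $0<\beta<1$,
\begin{equation}\label{menard}
\mathcal H_N(t)\le C(M,T,\beta)\big(\mathcal H_N(0)+N^{-\beta}\big),
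\qquad 0\le t\le T.
\end{equation}
\end{theorem}

\begin{remark}
Under the hypothesis $\sup_N\norm{\omega_N(0)}_{L^1\cap L^\infty}<\infty$ of
\cite{Menard}, one value of $M$ serves for all $N$. Then \eqref{menard} is the
conclusion of \cite[Theorem 1.9]{Menard}, which is stated there for some
$\beta>0$. The constant produced by the proof in \cite{Menard} also depends on
$\norm{v}_{W^{1,\infty}}$. We do not need the further hypothesis of \cite{Menard}
that the particles start outside the support of $\omega_N(0)$. Nor do we use
$\norm{\nabla V}_{L^\infty}$ or $\norm{\nabla^2\omega}_{L^\infty}$, which enter the
bounds on the terms $R_3$ and $R_4$ in \cite[Section 3.2]{Menard} although the
hypotheses do not control them.
\end{remark}

If $\mathcal H_N(0)\to0$ with $M$ fixed, the theorem gives
$\omega_N(t)\to\omega(t)$ in $L^2$. The particles converge as well:

\begin{corollary}\label{conv}
In the setting of Theorem \ref{main}, for $\varphi\in C^1_c(\R^2\times\R^2)$ and
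$0\le t\le T$,
\[
\Big|\frac1N\sum_{i=1}^N\varphi(q_i(t),p_i(t))
-\int\varphi(x,v(t,x))\rho(t,x)\dd x\Big|
\le C(\varphi,M,T)\big(\mathcal H_N(0)+\varepsilon_N\big)^{1/2}.
\]
\end{corollary}

Section \ref{sec2} proves Proposition \ref{static}, and Section \ref{sec3} proves
Theorem \ref{main} and Corollary \ref{conv}. The local existence of smooth
solutions of \eqref{macro} is a separate result \cite[Theorem 2.1]{Menard}, which
we neither use nor revisit.

\section{Estimates on the Coulomb energy}\label{sec2}

\subsection{Properties of the logarithmic kernel}

Let $b$ be bounded with compact support. Then $\nabla g*b$ is continuous, and
splitting the kernel at $|x|=1$ gives
\begin{equation}\label{sup}
\big\lVert\,|\nabla g|*|b|\,\big\rVert_{L^\infty}\le\norm{b}_{L^1\cap L^\infty}.
\end{equation}
If also $\int b=0$, then $g*b=O(|x|^{-1})$ and $\nabla g*b=O(|x|^{-2})$ at
infinity, so an integration by parts gives
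\begin{equation}\label{dirichlet}
E(b)=\norm{\nabla g*b}_{L^2}^2 .
\end{equation}

The mean of $\ln|x-z|$ over the circle $|z|=s$ is $\ln\max(|x|,s)$ (Newton's
theorem). Hence, for a radial probability density $\sigma\in C_c^\infty(\R^2)$
and $x\ne0$,
\begin{equation}\label{newton}
(g-g*\sigma)(x)=\frac1{2\pi}\int\ln^+\!\frac{|z|}{|x|}\,\sigma(z)\dd z,\qquad
\nabla(g-g*\sigma)(x)=\nabla g(x)\int_{|z|>|x|}\sigma .
\end{equation}
Fix a smooth radial probability density $\chi$ that is positive exactly on the
open unit disc. Then $\kappa:=\chi*\chi$ is positive exactly on $\{|x|<2\}$. Put
\[
\chi_r:=r^{-2}\chi(\cdot/r),\qquad
\kappa_r:=\chi_r*\chi_r=r^{-2}\kappa(\cdot/r),\qquad
g_r:=g*\kappa_r,\qquad f_r:=g-g_r .
\]
The function $g_r$ is smooth and radial, and
$g_r(0)=g_1(0)+\frac1{2\pi}\ln(1/r)$. Our convention gives $\nabla f_r(0)=0$. Let
\[
c_0:=\frac1{2\pi}\int\ln^+|z|\,\kappa(z)\dd z>0,\qquad c_1:=c_0+|g_1(0)|.
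\]
From \eqref{newton} and $\frac1{2\pi}\int\ln^+(s/|x|)\dd x=s^2/4$ we read off,
for $x\neq0$,
\begin{equation}\label{fr}
f_r(x)\ge c_0\mathbf 1_{|x|\le r},\qquad
\int f_r\le r^2,\qquad
|x|\,|\nabla f_r(x)|\le\frac1{2\pi}\mathbf 1_{|x|\le2r}.
\end{equation}
Taking $\sigma=\chi_r$ in \eqref{newton} we also get
\begin{equation}\label{L1}
\norm{\nabla g-\chi_r*\nabla g}_{L^1}\le\int_{|x|\le r}|\nabla g|=r .
\end{equation}

\subsection{Proof of Proposition \ref{static}}

Define the mollified charge, its field, and the mass of close pairs (diagonal
included):
\[
\mu_r:=\chi_r*\mu,\qquad F_r:=\nabla g*\mu_r,\qquad
P(r):=\iint_{|x-y|\le r}\dd|\mu|(x)\dd|\mu|(y).
\]
The negative part of $\mu$ is $\mu_-=m_-\dd x\le M\dd x$. Since $\mu$ has total
mass zero, $\mu_+$ and $\mu_-$ both have mass at most $M$.

\medskip\noindent\emph{Step 1: the energy controls $F_r$ and $P$.}
The diagonal has mass $1/N$ for $\mu\otimes\mu$ and for $|\mu|\otimes|\mu|$.
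Moreover $\iint g_r(x-y)\dd\mu\dd\mu=E(\mu_r)$. Writing $g=g_r+f_r$, we obtain
\begin{equation}\label{split}
E(\mu)+\frac{g_r(0)}N=E(\mu_r)+\iint_{x\ne y}f_r(x-y)\dd\mu(x)\dd\mu(y),
\end{equation}
and $E(\mu_r)=\norm{F_r}_{L^2}^2$ by \eqref{dirichlet}. Now
\[
\mu\otimes\mu=|\mu|\otimes|\mu|-2\mu_+\otimes\mu_--2\mu_-\otimes\mu_+,
\]
and $f_r*\mu_-\le Mr^2$ by \eqref{fr}. So the last integral in \eqref{split} is at
least $c_0(P(r)-1/N)-4M^2r^2$, which gives
\[
\norm{F_r}_{L^2}^2+c_0P(r)\le E(\mu)+\frac{\ln(1/r)}{2\pi N}+\frac{c_1}N+4M^2r^2 .
\]
Using this for $r$ and for $2r$, we find
\begin{equation}\label{key}
\norm{F_r}_{L^2}^2\le D_r,\qquad \frac{c_0}N\le c_0P(2r)\le D_r .
\end{equation}

\medskip\noindent\emph{Step 2: proof of \eqref{linear}.}
By \eqref{L1}, $\norm{F-F_r}_{L^1}\le r|\mu|(\R^2)\le2Mr$. It remains to write
$F=F_r+(F-F_r)$ and to use \eqref{key}.

\medskip\noindent\emph{Step 3: proof of \eqref{quadratic}.}
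Let $L=\norm{\nabla v}_{L^\infty}$ be the Lipschitz constant of $v$. At every
point, $F=\nabla f_r*\mu+\chi_r*F_r$. Also $\chi_r*(v\mu)=v\mu_r+S$, where
\[
S(x):=\int\chi_r(x-y)\big(v(y)-v(x)\big)\dd\mu(y).
\]
Since $\chi_r$ is even, it follows that
\[
\int v\cdot F\dd\mu
=\int v\cdot(\nabla f_r*\mu)\dd\mu+\int\mu_r\,v\cdot F_r\dd x+\int S\cdot F_r\dd x
=:I_1+I_2+I_3 .
\]
As $\nabla f_r$ is odd, \eqref{fr} gives
\[
|I_1|=\frac12\Big|\iint\big(v(x)-v(y)\big)\cdot\nabla f_r(x-y)\dd\mu(x)\dd\mu(y)\Big|
\le\frac L{4\pi}P(2r).
\]
The field $F_r$ is a smooth gradient, with $\div F_r=-\mu_r$ and
$F_r=O(|x|^{-2})$. Hence the tensor
$F_r\otimes F_r-\frac12|F_r|^2\,\mathrm{Id}$ has divergence $-\mu_rF_r$. Its
eigenvalues are $\pm\frac12|F_r|^2$, so
\[
|I_2|=\Big|\int\nabla v:\Big(F_r\otimes F_r-\frac12|F_r|^2\,\mathrm{Id}\Big)\Big|
\le L\norm{F_r}_{L^2}^2 .
\]
Finally $|I_3|\le\norm{S}_{L^2}\norm{F_r}_{L^2}$, and $|S|\le Lr\,\chi_r*|\mu|$
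yields
\[
\norm{S}_{L^2}^2\le L^2r^2\iint\kappa_r(x-y)\dd|\mu|(x)\dd|\mu|(y)
\le L^2\norm{\kappa}_{L^\infty}P(2r).
\]
By \eqref{key}, each $|I_k|$ is at most an absolute constant times $LD_r$. \qed

\section{Mean-field limit}\label{sec3}

\subsection{Proof of Theorem \ref{main}}

At each time, let
\[
u_i:=p_i-v(t,q_i),\quad w:=\omega_N-\omega,\quad \mu:=\rho_N+w-\rho,\quad
F:=\nabla g*\mu,\quad G:=\nabla g*w .
\]
Then $V_N-V=-F^\bot$, and $\mathcal H_N=T_1+T_2+T_3+T_4+BN^{-\gamma}$ with
\[
T_1:=\frac1N\sum_{i=1}^N|u_i|^2,\qquad T_2:=E(\mu),\qquad
T_3:=E(w)=\norm{G}_{L^2}^2,\qquad T_4:=\norm{w}_{L^2}^2 .
\]
By \eqref{Lp} and \eqref{sup},
\begin{equation}\label{bounds}
\norm{w-\rho}_{L^1\cap L^\infty},\ \norm{w}_{L^\infty},\ \norm{\omega_N}_{L^\infty},\
\norm{V}_{L^\infty},\ \norm{G}_{L^\infty}\le M .
\end{equation}
We now show that each $T_k$ is Lipschitz in time, and compute its derivative for
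almost every $t$.

\begin{claim}\label{c1}
We have
\[
\frac12\dot T_1=-\frac1N\sum_{i=1}^N u_i\cdot F(q_i)
-\frac1N\sum_{i=1}^N u_i\cdot(u_i\cdot\nabla)v(q_i).
\]
\end{claim}

\begin{proof}
The field $V$ is continuous in $(t,x)$ by \eqref{sup}, and $\nabla v$ is
continuous by hypothesis. The equation for $v$ thus shows that $v$ is $C^1$ and
that this equation holds everywhere. Since $V^\bot=\nabla g*(\omega+\rho)$,
\[
\frac{\mathrm d}{\mathrm dt}v(t,q_i)
=v^\bot(q_i)-\nabla g*(\omega+\rho)(q_i)+(u_i\cdot\nabla)v(q_i).
\]
Subtracting this from $\dot p_i=p_i^\bot-\nabla g*(\omega_N+\rho_N)(q_i)$ gives
$\dot u_i=u_i^\bot-F(q_i)-(u_i\cdot\nabla)v(q_i)$. Take the scalar product with
$u_i$ and sum.
\end{proof}

\begin{claim}\label{c2}
We have
\begin{align*}
\frac12\dot T_2&=\frac1N\sum_{i=1}^N u_i\cdot F(q_i)+\int v\cdot F\dd\mu
+\int w(V-v)\cdot F\dd x,\\
\frac12\dot T_3&=\int wV\cdot G\dd x+\int\omega_NG^\bot\cdot F\dd x .
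\end{align*}
\end{claim}

\begin{proof}
Subtracting the continuity equations, we get $\partial_tw+\div j=0$ and
$\partial_t\mu+\div J=0$, where
\begin{align*}
j&=\omega_NV_N-\omega V=wV-\omega_NF^\bot,\\
J&=\frac1N\sum_{i=1}^Np_i\delta_{q_i}-\rho v+j
=\frac1N\sum_{i=1}^Nu_i\delta_{q_i}+v\mu+w(V-v)-\omega_NF^\bot .
\end{align*}
Since $F\cdot F^\bot=0$ and $-G\cdot F^\bot=G^\bot\cdot F$, the claim says that
$\dot T_2=2\int F\cdot\mathrm dJ$ and $\dot T_3=2\int G\cdot j$.

To justify this we fix $N$ and mollify. The currents $j$ and $J$ have bounded mass
and bounded support, uniformly in $t$. So $\mu_r=\chi_r*\mu$ is Lipschitz in
$(t,x)$ with $\partial_t\mu_r=-\div(\chi_r*J)$, and
\begin{equation}\label{chain}
E(\mu_r(t))-E(\mu_r(0))=2\int_0^t\!\!\int(\nabla g_r*\mu)\cdot\mathrm dJ\dd s .
\end{equation}
Let $r\to0$. By continuity, $d:=\min_{t}\min_{i\ne k}|q_i(t)-q_k(t)|$ is
positive. For $2r<d$ the last integral in \eqref{split} is $O(r^2)$, by
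\eqref{fr}. As $g_r(0)/N$ does not depend on time, the left side of \eqref{chain}
tends to $T_2(t)-T_2(0)$.

By \eqref{newton}, $\nabla g_r=\theta_r\nabla g$, where $0\le\theta_r\le1$ and
$\theta_r(x)=1$ for $|x|\ge2r$. Hence $\nabla g_r*\mu\to F$ at every point.
Furthermore, with a constant $C_*$ independent of $r$, $t$ and $x$,
\begin{equation}\label{dom}
|\nabla g_r*\mu|+|F^\bot\cdot(\nabla g_r*\mu)|
\le C_*\Big(1+\sum_{i=1}^N|\nabla g(x-q_i)|\Big).
\end{equation}
Indeed, the density $w-\rho$ contributes bounded terms to both fields, so only the
products $\nabla^\bot g(x-q_i)\cdot\nabla g_r(x-q_k)$ need attention. They vanish
for $i=k$. For $i\ne k$, one of the two factors has norm at most $1/(\pi d)$.

The right side of \eqref{dom} is locally integrable and is bounded at the points
$q_i$, uniformly in time. By dominated convergence, the right side of
\eqref{chain} tends to $2\int_0^t\!\int F\cdot\mathrm dJ\dd s$, and the inner
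integral is bounded in $s$. This proves the first formula. The same argument
applies to $(w,j)$, where the domination is simply $|\nabla g_r*w|\le M$.
\end{proof}

\begin{claim}\label{c3}
We have $\displaystyle\frac12\dot T_4=-\int w\,\nabla^\bot\omega\cdot F\dd x$.
\end{claim}

\begin{proof}
As $\partial_t\omega=-V\cdot\nabla\omega$ is bounded, $\omega$ is Lipschitz in
$(t,x)$. For every locally integrable divergence-free field $U$ we have
$\int\omega\,U\cdot\nabla\omega=\frac12\int U\cdot\nabla(\omega^2)=0$. With $U=V$
this shows that $\norm{\omega}_{L^2}$ is constant. So is $\norm{\omega_N}_{L^2}$,
by \eqref{Lp}.

We may take $\omega$ as a test function in the equation for $\omega_N$. Indeed,
the first derivatives of $\chi_r*\omega$ converge boundedly almost everywhere, and
$\omega_NV_N$ is integrable. Therefore
\[
\frac12\dot T_4=-\frac{\mathrm d}{\mathrm dt}\int\omega_N\omega
=-\int\omega_N(V_N-V)\cdot\nabla\omega
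=\int\omega_NF^\bot\cdot\nabla\omega=\int wF^\bot\cdot\nabla\omega,
\]
where the last step uses $U=F^\bot$. Finally
$F^\bot\cdot\nabla\omega=-F\cdot\nabla^\bot\omega$.
\end{proof}

When we add Claims \ref{c1}, \ref{c2} and \ref{c3}, the terms $u_i\cdot F(q_i)$
cancel. With
\[
\phi:=w\,(V-v-\nabla^\bot\omega)+\omega_NG^\bot,
\]
we are left with
\begin{align*}
\frac12\dot{\mathcal H}_N
&=-\frac1N\sum_{i=1}^Nu_i\cdot(u_i\cdot\nabla)v(q_i)+\int wV\cdot G\dd x
+\int v\cdot F\dd\mu+\int\phi\cdot F\dd x\\
&=:R_1+R_2+R_3+R_4 .
\end{align*}
Apply Proposition \ref{static} with $m=w-\rho$ and $r=1/N$. Then
$D:=D_{1/N}=T_2+\varepsilon_N$ satisfies $D\ge c_0/N$, and
\[
Y:=\mathcal H_N+\varepsilon_N=T_1+D+\norm{G}_{L^2}^2+\norm{w}_{L^2}^2+BN^{-\gamma}
\]
is a sum of nonnegative terms. By \eqref{bounds} and \eqref{quadratic},
\[
|R_1|\le MT_1\le MY,\qquad
|R_2|\le M\norm{w}_{L^2}\norm{G}_{L^2}\le MY,\qquad
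|R_3|\le c_2MD\le c_2MY .
\]
The field $\phi$ has compact support and $|\phi|\le3M|w|+M|G|$. Thus
$\norm{\phi}_{L^2}\le4MY^{1/2}$ and $\norm{\phi}_{L^\infty}\le4M^2$, and
\eqref{linear} gives
\[
|R_4|\le4MY+\frac{8M^3}N\le\Big(4M+\frac{8M^3}{c_0}\Big)Y .
\]
Hence $|\dot Y|\le CY$ almost everywhere, with $C$ depending only on $M$, and
Gr\"onwall's lemma proves \eqref{strong}. The remaining assertions follow from
$\varepsilon_N\le C(M,\beta)N^{-\beta}$, valid for every $\beta<1$. \qed

\subsection{Proof of Corollary \ref{conv}}

Fix $t$ and let $\psi(x):=\varphi(x,v(t,x))$, a function in $C^1_c(\R^2)$. Since
$\rho_N-\rho=\mu-w$ and $\mu=-\div F$, the difference to be estimated equals
\[
\frac1N\sum_{i=1}^N\big(\varphi(q_i,p_i)-\varphi(q_i,v(q_i))\big)
+\int\nabla\psi\cdot F\dd x-\int\psi w\dd x .
\]
By the Cauchy--Schwarz inequality and \eqref{linear}, its absolute value is at
most
\[
C(\varphi,M)\big(T_1^{1/2}+D^{1/2}+N^{-1}+T_4^{1/2}\big)\le C'(\varphi,M)\,Y^{1/2}.
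\]
We conclude with \eqref{strong}. \qed

\end{document}
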